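\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\op}{\textup{op}}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title[Auslander's theorem in dimension two]
{A short proof of Auslander's theorem for semisimple Hopf actions
on regular algebras of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Kirkman, Walton and Zhang proved that $A\#H\cong \End(A_{A^H})$ when a
semisimple Hopf algebra $H$ acts inner faithfully, with trivial homological
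determinant, on an Artin-Schelter regular algebra $A$ of dimension two. We give
a short and elementary proof that treats all such actions at once. The main step
uses the Koszul complex to show that a finitely generated graded $A\#H$-module
without nonzero invariants is finite dimensional.
\end{abstract}

\subjclass[2020]{16T05, 16E65, 16W22}
\keywords{Artin-Schelter regular algebra, Auslander's theorem, Hopf algebra
action, Koszul complex, homological determinant}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The base field $\kk$ is algebraically closed and has characteristic zero. Tensor
products are taken over $\kk$ unless a subscript says otherwise.

If a finite group $G$ acts linearly, faithfully and without pseudo-reflections
on a polynomial ring $P$, then $P\#\kk G\cong\End_{P^G}(P)$. This theorem of
Auslander \cite{Aus62} is the algebraic basis of the McKay correspondence. Chan,
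Kirkman, Walton and Zhang extended it to the following noncommutative analogues
of the actions of finite subgroups of $\mathrm{SL}_2(\kk)$.

\begin{hypothesis}\label{hyp}
The algebra $A$ is Artin-Schelter (AS) regular of dimension~2
[Definition~\ref{defAS}] and is generated by $V:=A_1$. The Hopf algebra $H$ is
semisimple, and $A$ is a graded $H$-module algebra. The action is inner faithful
and its homological determinant is trivial [Definition~\ref{defaction}].
\end{hypothesis}

Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~0.3]{CKWZ2}}]\label{main}
Under Hypothesis~{\rm\ref{hyp}}, the natural map
\[
\theta: A\#H\longrightarrow \End(A_{A^H}),\qquad \theta(a\#h)(x)=a\,(h\cdot x),
\]
is an isomorphism of graded algebras.
\end{theorem}

The original proof has two large inputs. One is the classification of the pairs
$(A,H)$ into eight families \cite{CKWZ1}. The other is a criterion of Bao, He and
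Zhang \cite[Theorem~0.3]{BHZ}, which reduces the problem to showing that
$(A\#H)/(e)$ is finite dimensional, where $e$ is an integral of $H$. The
families are then examined in turn.

Several other proofs have appeared. Crawford treated group actions by showing
that the smash product is a maximal order \cite{Cr1}. He later recovered all of
Theorem~\ref{main} by using twisted superpotentials to present $A\#H$, up to
Morita equivalence, as a quiver with relations to which the Bao-He-Zhang
criterion can be applied \cite{Cr2}. The analogue of Theorem~\ref{main} in
arbitrary dimension was conjectured in \cite{CKWZ2}. Li and Zhu \cite{LZ} proved
it for algebras satisfying a polynomial identity, extending \cite{Zhu}. Sciandra
\cite{Sc} has now proved it in general, by means of local cohomology, balanced
dualizing complexes, the Nakayama automorphism of $A\#H$, and a criterion of
Buchweitz \cite{Bu}.

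Our argument is specific to dimension two, and it needs none of these tools. It
rests on one observation.

\begin{proposition}[Proposition~\ref{key}]\label{introkey}
Under Hypothesis~{\rm\ref{hyp}}, a finitely generated graded left $A\#H$-module
$M$ with $M^H=0$ is finite dimensional.
\end{proposition}

The reason is that the Koszul complex gives sequences of $H$-modules
\[
M_{n-1}\longrightarrow V\otimes M_n\longrightarrow M_{n+1},
\]
which are exact for large $n$ because $A$ is noetherian. So the absence of
invariants in high degrees passes from $M$ to $V\otimes M$, then to
$V\otimes V\otimes M$, and so on. Every simple $H$-module occurs in a tensor
power of $V$, and this forces $M_n=0$ for large $n$.

In particular $(A\#H)/(e)$ is finite dimensional. The passage from there to
Theorem~\ref{main} is a depth argument whose principle is known from
\cite{Bu,MU,HVZ,BHZ}; we give a direct version of it instead of quoting those
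papers. The new ingredient is the proof of Proposition~\ref{introkey}.

Section~1 collects the standard facts that we use. Proposition~\ref{introkey} is
proved in Section~2, and Theorem~\ref{main} in Section~3.

\section{Preliminaries}

Nothing in this section is new. Modules are left modules unless stated
otherwise, and $\Ext_{A^{\op}}$ refers to right $A$-modules.

\subsection{Artin-Schelter regular algebras}

\begin{definition}\label{defAS}
Let $A=\kk\oplus A_1\oplus A_2\oplus\cdots$ be a graded algebra, and write $\kk$
for the module $A/A_{\geq1}$. Then $A$ is \emph{AS regular of dimension $d$} if
it has global dimension $d$ and finite Gelfand-Kirillov dimension, and if
$\Ext^i_A(\kk,A)$ and $\Ext^i_{A^{\op}}(\kk,A)$ are zero for $i\neq d$ and
one-dimensional for $i=d$.
\end{definition}

\begin{example}\label{planes}
For $d=2$, such an algebra generated by $V=A_1$ has the form
$A=\kk\langle V\rangle/(r)$, where, for some basis $u,v$ of $V$,
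\[
r=vu-quv\quad(q\in\kk^\times)\qquad\text{or}\qquad r=vu-uv-u^2;
\]
see \cite[Example~1.2]{CKWZ1}. Being an Ore extension of $\kk[u]$, the algebra
$A$ is a noetherian domain. The explicit form of $r$ plays no further role, and
we write $r=\sum_i x_i\otimes y_i\in V\otimes V$. The right module $\kk$ has
the Koszul resolution
\begin{equation}\label{koszul}\tag{E1.2.1}
0\longrightarrow \kk r\otimes A\longrightarrow V\otimes A\longrightarrow A
\longrightarrow\kk\longrightarrow0,
\end{equation}
with maps $r\otimes a\mapsto\sum_i x_i\otimes y_ia$ and $x\otimes a\mapsto xa$.
\end{example}

\subsection{Hopf algebra actions}

Let $H$ be a semisimple Hopf algebra, with comultiplication
$\Delta(h)=\sum h_1\otimes h_2$, counit $\epsilon$ and antipode $S$. Then $H$ is
finite dimensional, $S$ is bijective, and there is an \emph{integral} $e\in H$
with $\epsilon(e)=1$ and $he=\epsilon(h)e$ for all $h\in H$
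\cite[Chapter~2]{Mo}. The invariants of an $H$-module $X$ are
\[
X^H:=\{x\in X\mid h\cdot x=\epsilon(h)x\text{ for all }h\in H\}=eX,
\]
and the functor $(-)^H$ is exact. Tensor products of $H$-modules are
$H$-modules via $\Delta$, and duals are $H$-modules via $S$. The evaluation map
$X^*\otimes X\to\kk$ is $H$-linear.

\begin{definition}\label{defaction}
Let $A$ be AS regular of dimension $d$.
\begin{enumerate}
\item $A$ is a \emph{graded $H$-module algebra} if each $A_n$ is an $H$-module,
$h\cdot1=\epsilon(h)1$, and $h\cdot(ab)=\sum(h_1\cdot a)(h_2\cdot b)$ for all
$h\in H$ and $a,b\in A$.
\item The action is \emph{inner faithful} if no nonzero Hopf ideal of $H$
annihilates $A$.
\item The action has \emph{trivial homological determinant} if the induced
action of $H$ on the line $\Ext^d_A(\kk,\kk)$ is given by $\epsilon$.
\end{enumerate}
\end{definition}

From now on Hypothesis~\ref{hyp} is in force. The line $\kk r$ is an
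$H$-submodule of $V\otimes V$, since it is the kernel of $V\otimes V\to A_2$.
The left-handed version of \eqref{koszul} is minimal and $H$-equivariant, so
$\Ext^2_A(\kk,\kk)\cong(\kk r)^*$. Triviality of the homological determinant
therefore means that
\begin{equation}\label{invariant}\tag{E1.3.1}
h\cdot r=\epsilon(h)\,r\qquad\text{for all }h\in H.
\end{equation}
This reformulation is \cite[Theorem~2.1]{CKWZ1}.

The smash product $B:=A\#H$ is the space $A\otimes H$, containing $A$ and $H$ as
subalgebras, with $a\#h=ah$ and $ha=\sum(h_1\cdot a)h_2$. It is graded by
$B_n=A_n\otimes H$. We have $ah=\sum h_2\,(S^{-1}(h_1)\cdot a)$, so
multiplication $H\otimes A_n\to B_n$ is onto, and it is bijective by counting
dimensions. Thus \emph{$B$ is free of finite rank over $A$ on each side}.

The formula for $\theta$ makes $A$ into a graded $B$-module, and this action
commutes with right multiplication by $A^H$. So $\theta$ is an algebra
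homomorphism. Since $hxe=\sum(h_1\cdot x)h_2e=(h\cdot x)e$ in $B$, we have
\begin{equation}\label{Be}\tag{E1.3.2}
Be=Ae\qquad\text{and}\qquad bxe=\theta(b)(x)\,e\quad\text{for all }b\in B,\ x\in A.
\end{equation}

Inner faithfulness is used only through the Hopf algebra form of Burnside's
theorem, due to Rieffel \cite{Ri} and Passman-Quinn \cite{PQ}. Li and Zhu make
the same use of it in \cite[Lemma~4.5]{LZ}. We recall the standard proof.

\begin{lemma}\label{burnside}
Every simple $H$-module is a direct summand of $V^{\otimes j}$ for some $j\geq0$.
\end{lemma}

\begin{proof}
Let $J$ be the annihilator in $H$ of $T:=\bigoplus_{j\geq0}V^{\otimes j}$. As $H$
is semisimple, it suffices to show that $J=0$. Since $J$ kills the quotient $A$
of $T$, we need only check that $J$ is a Hopf ideal.

We have $\epsilon(J)=0$ because $\kk\subseteq T$. The module $T\otimes T$ is a
sum of tensor powers of $V$, so $\Delta(J)$ kills it. As $H/J\otimes H/J$ acts
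faithfully on $T\otimes T$, we get $\Delta(J)\subseteq J\otimes H+H\otimes J$.
Hence the maps vanishing on $J$ form a unital subalgebra of the finite
dimensional convolution algebra $\Hom_\kk(H,H/J)$. This subalgebra contains the
projection $\pi:H\to H/J$. It therefore contains the convolution inverse
$\pi\circ S$, which is a polynomial in $\pi$. Thus $S(J)\subseteq J$.
\end{proof}

\section{Modules without invariants}

The next result takes the place of the case analysis in \cite{CKWZ2}.

\begin{proposition}\label{key}
Let $M$ be a finitely generated graded $B$-module with $M^H=0$. Then $M_n=0$ for
all $n\gg0$. Equivalently, $M$ is finite dimensional.
\end{proposition}

\begin{proof}
The module $M$ is finitely generated over $A$, so each $M_n$ is finite
dimensional and $M_n=0$ for $n\ll0$. Apply $-\otimes_AM$ to the resolution
\eqref{koszul}. In degree $n+1$ this gives a complex
\begin{equation}\label{mesh}\tag{E2.1.1}
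M_{n-1}\xrightarrow{\ \alpha\ }V\otimes M_n\xrightarrow{\ \mu\ }M_{n+1},
\end{equation}
where $\mu(x\otimes m)=xm$ and $\alpha(m)=(\mathrm{id}_V\otimes\mu)(r\otimes m)$.
The map $\mu$ is $H$-linear because $M$ is a $B$-module, and then $\alpha$ is
$H$-linear by \eqref{invariant}. The homology at the middle term is
$\Tor^A_1(\kk,M)_{n+1}$. Since $A$ is noetherian, $M$ has a resolution by free
$A$-modules of finite rank, so $\Tor_1^A(\kk,M)$ is finite dimensional. Hence
\eqref{mesh} is exact for all $n\gg0$.

Let $\mathcal C$ be the class of finite dimensional $H$-modules $X$ such that
\[
(X\otimes M_n)^H=0\qquad\text{for all }n\gg0.
\]
By assumption $\kk\in\mathcal C$. If $X\in\mathcal C$, apply the exact functor
$(X\otimes-)^H$ to \eqref{mesh}. For $n\gg0$ we obtain an exact sequence
\[
0=(X\otimes M_{n-1})^H\longrightarrow(X\otimes V\otimes M_n)^H\longrightarrow
(X\otimes M_{n+1})^H=0,
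\]
so $X\otimes V\in\mathcal C$. Thus $\mathcal C$ contains every $V^{\otimes j}$.
It is closed under direct summands, so by Lemma~\ref{burnside} it contains every
simple module.

There are finitely many simple $H$-modules up to isomorphism, and every
$H$-module is a direct sum of them. So there is a single $N$ such that
$(X\otimes M_n)^H=0$ for all $X$ and all $n\geq N$. If $M_n\neq0$, then the
evaluation map $M_n^*\otimes M_n\to\kk$ is onto, and hence
$(M_n^*\otimes M_n)^H\neq0$. Therefore $M_n=0$ for $n\geq N$.
\end{proof}

\begin{remark}
(1) The step from $X$ to the summands of $X\otimes V$ moves along the McKay
quiver. The link between that quiver and the Koszul complex is classical; see
\cite{Aus86}. Here the shape of the quiver is irrelevant. It matters only that
every vertex can be reached from the trivial one.

(2) The homological determinant enters only in the $H$-linearity of $\alpha$.
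Without this hypothesis the proposition fails: let $\mathrm{diag}(1,-1)$ act on
$A=\kk[u,v]$ and take $M=vA/v^2A$.

(3) The proposition also fails in dimension three: let $\mathrm{diag}(-1,-1,1)$
act on $\kk[u,v,w]$ and take $M=(u,v)/(u,v)^2$. So this argument does not give
the higher dimensional theorem of \cite{Sc}.
\end{remark}

\section{Auslander's theorem in dimension two}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I:=BeB$, a graded ideal of $B$. By \eqref{Be}, $I=AeB$. The cyclic graded
$B$-module $B/I$ satisfies $(B/I)^H=e(B/I)=0$. By Proposition~\ref{key} there is
an $N\geq 1$ such that
\[
A_{\geq N}\subseteq I.
\]
On the other hand, $A_{\geq N}$ is a graded $B$-submodule of $A$ that is
finitely generated and infinite dimensional. By Proposition~\ref{key} again,
there is an element
\[
0\neq z\in A^H\cap A_{\geq N}.
\]

\smallskip
\noindent\emph{Injectivity.} Suppose that $\theta(b)=0$. Then $bAe=0$ by
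\eqref{Be}, so $bI=0$, and in particular $bz=0$. As $B$ is a free right module
over the domain $A$, it follows that $b=0$.

\smallskip
\noindent\emph{Surjectivity.} Let $\varphi\in\End(A_{A^H})$. For $a,x\in A$ and
$c\in B$, the element $\theta(ec)(x)$ lies in $e\cdot A=A^H$, so
\[
\varphi\bigl(\theta(aec)(x)\bigr)=\varphi\bigl(a\,\theta(ec)(x)\bigr)
=\varphi(a)\,\theta(ec)(x)=\theta\bigl(\varphi(a)ec\bigr)(x).
\]
Thus $\varphi\circ\theta(I)\subseteq\theta(B)$. Since $A_{\geq N}\subseteq I$
and $\theta$ is injective, we may define a homomorphism of right $A$-modules
\[
f:A_{\geq N}\longrightarrow B\qquad\text{by}\qquad
\theta(f(a))=\varphi\circ\theta(a).
\]

By Definition~\ref{defAS}, $\Ext^1_{A^{\op}}(\kk,A)=0$. The right module
$A/A_{\geq N}$ has a finite filtration with factors $\kk$, and $B_A$ is free of
finite rank, so $\Ext^1_{A^{\op}}(A/A_{\geq N},B)=0$. Hence $f$ extends to $A$.
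That is, there is a $b\in B$ with $f(a)=ba$, and so with
\[
\varphi\circ\theta(a)=\theta(b)\circ\theta(a),\qquad\text{for all }a\in A_{\geq N}.
\]
Evaluating at $1$ shows that $\psi:=\varphi-\theta(b)$ vanishes on $A_{\geq N}$.
Now $\psi$ is right $A^H$-linear, so $\psi(x)z=\psi(xz)=0$ for every $x\in A$.
As $A$ is a domain, $\psi=0$. Therefore $\varphi=\theta(b)$.

\smallskip
Finally, $\theta$ sends $B_n$ to endomorphisms of degree $n$, so it is an
isomorphism of graded algebras.
\end{proof}

\end{document}
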